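# A short proof of the modular decomposition of the Orlik–Terao algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Denham, Garrousian and Tohăneanu proved that a flat of a hyperplane arrangement is modular if and only if the Orlik–Terao algebra splits as the tensor product of the algebra of the flat and the algebra of a fibre. Their proof uses a Gröbner degeneration and structure theorems for broken circuit complexes. We prove the theorem directly from the definitions. The only tools are linear algebra, a partial fraction identity, and the limit of a rational function along a line.

## 1. The theorem

Let $V$ be a finite-dimensional vector space over an infinite field $k$, and let $\mathcal A$ be a finite family of nonzero linear forms on $V$. A *flat* is the common zero set of a subfamily of $\mathcal A$. For a flat $X$, let $\mathcal A_X$ consist of the forms in $\mathcal A$ that vanish on $X$. The flat $X$ is *modular* if $X+Y$ is a flat for every flat $Y$.

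The *Orlik–Terao algebra* is
$$R=R(\mathcal A)=k[\,1/f : f\in\mathcal A\,]\subset k(V),$$
graded by $\deg(1/f)=1$.

Fix a flat $X\ne V$. (For $X=V$ there is no fibre arrangement and nothing to decompose.) Put $B=R(\mathcal A_X)\subseteq R$, and let $\mathfrak m$ be the ideal of $B$ generated by the $1/f$ with $f\in\mathcal A_X$.

Fix any $v\in V$ such that $f(v)\neq0$ for all $f\in\mathcal A_X$. Put $L=X\oplus kv$, and let $t$ be the linear form on $L$ with $t|_X=0$ and $t(v)=1$. No form in $\mathcal A$ vanishes identically on $L$. The restrictions $f|_L$ make up the *fibre arrangement* $\mathcal A_v$, and restriction of functions is a graded surjection $R\to R(\mathcal A_v)$.

For $f\in\mathcal A_X$ we have $f|_L=f(v)t$. So restriction maps $\mathfrak mR$ onto the ideal $(1/t)$. The *relative Orlik–Terao algebra* of the fibre is
$$F=R(\mathcal A_v)/(1/t).$$
The natural surjection $\rho\colon R\to F$ therefore has kernel
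$$\ker\rho=\mathfrak mR+\{g\in R: g|_L=0\}, \tag{1}$$
and it induces a surjection of algebras $p\colon R/\mathfrak mR\to F$.

**Theorem.** *Let $\iota\colon F\to R$ be any degree-preserving $k$-linear section of $\rho$. The following are equivalent.*

- **(a)** *$X$ is modular.*
- **(b)** *$p\colon R/\mathfrak mR\to F$ is an isomorphism.*
- **(c)** *The map $\tau\colon B\otimes_kF\to R$, $b\otimes z\mapsto b\,\iota(z)$, is an isomorphism of $B$-modules.*
- **(d)** *$R$ is a free $B$-module.*

### Previous work

The equivalence (a)⇔(c) is the main theorem of Denham, Garrousian and Tohăneanu [DGT, Theorem 3.15]. They state it for $k$ algebraically closed, $v$ generic, and one particular section $\iota$. They also prove (a)⇔(b) [DGT, Theorem 3.13] and (a)⇒(d) [DGT, Corollary 3.16]. Theirs is the only earlier proof I know. It rests on four ingredients:

1. Proudfoot and Speyer's theorem that the circuit relations form a universal Gröbner basis [PS], together with a version for quotients of $R$ [DGT, Proposition 3.5].
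2. Brylawski and Oxley's characterization of modular flats by join decompositions of the broken circuit complex [BO].
3. The identification of the matroid of a generic fibre with a complete principal truncation [FP].
4. A further characterization of modularity by the broken circuit complex of that truncation [DGT, Theorem 3.9]. This uses Brylawski's description of the truncation, his short-circuit axiom [Br], and repeated circuit elimination.

The analogous decomposition of the Orlik–Solomon algebra is due to Terao [T1]. It has recently been extended to affine arrangements [CLWZ] and applied to the Koszul property [LLM].

### What is new

The contribution is the proof, given in full in Sections 2 and 3. It uses none of the four ingredients above and no other result on arrangements or matroids. In particular, it needs no presentation, monomial basis or Hilbert series of $R$, and no ordering of the hyperplanes.

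The statement also comes out slightly stronger. Every $v$ and every graded section $\iota$ is allowed, and freeness alone forces modularity. Section 4 matches the theorem with the formulations in [DGT].

## 2. Two identities

A *monomial* is an element $m=1/(f_1\cdots f_d)$ with $d\ge 0$ and $f_i\in\mathcal A$, repetitions allowed. Monomials span $R$. Write $Z(m)$ for the flat $\{f_1=\dots=f_d=0\}$, with $Z(1)=V$.

**Partial fractions.** If $f\in\mathcal A$ vanishes on $Z(m)$, then $f=\sum_i\lambda_if_i$ for some scalars $\lambda_i$. Hence
$$m=\frac1f\sum_i\lambda_i\,(f_im), \tag{2}$$
and each $f_im$ is again a monomial.

**Limits.** Let $y\in V$. For $g\in R$, regard $g(u+sy)$ as a rational function of $s$ with coefficients in $k(V)$, where $u$ is the variable point of $V$. Put
$$(\sigma_yg)(u)=g(u+sy)\big|_{s=\infty}.$$
For $g=1/f$ we are evaluating $1/(f(u)+sf(y))$ at $s=\infty$. The value is $1/f$ if $f(y)=0$, and $0$ otherwise. The functions regular at $s=\infty$ form a ring on which evaluation is a homomorphism. So $\sigma_y\colon R\to R$ is a well-defined $k$-algebra homomorphism, and
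$$\sigma_y m=\begin{cases}m&\text{if } y\in Z(m),\\ 0&\text{otherwise.}\end{cases} \tag{3}$$
If $y\in L$, the same construction applies to $\mathcal A_v$, and (3) shows that $(\sigma_yg)|_L=\sigma_y(g|_L)$.

Both tools are familiar. Identity (2) is the usual circuit relation. The maps $\sigma_y$ are the retractions onto the algebras of flats from [PS]; see also [DGT, §3.1]. Sorting monomials by $Z(m)$ goes back to Orlik and Terao [OT2, Lemma 3.2]; see also [T2, Proposition 2.1].

## 3. Proof of the theorem

### (a) ⇒ (b)

By (1), we must show that every $g\in R$ with $g|_L=0$ lies in $\mathfrak mR$.

We first show that $\sigma_yg=0$ for every $y\in v+X$. Let $Y$ be the smallest flat containing $y$. By modularity $X+Y$ is a flat. It contains $L$, on which no form of $\mathcal A$ vanishes identically, so $X+Y=V$. Thus $L\to V/Y$ is surjective. By (3), $\sigma_yg$ is a rational function on $V/Y$, and its pullback to $L$ is $\sigma_y(g|_L)=0$. Hence $\sigma_yg=0$.

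Now write $g$ as a linear combination of as few monomials as possible, and let $m$ be one of them. Suppose that $Z(m)$ contains a point $y\in v+X$. By (3), the terms whose flats contain $y$ add up to $\sigma_yg=0$. Deleting them shortens the expression, a contradiction.

So $Z(m)$ misses $v+X$, which means that $v\notin X+Z(m)$. By modularity $X+Z(m)$ is a flat. Since it is not $V$, some $f\in\mathcal A$ vanishes on it. This $f$ lies in $\mathcal A_X$ and vanishes on $Z(m)$, so $m\in\mathfrak mR$ by (2). Therefore $g\in\mathfrak mR$.

### (b) ⇒ (c)

Let $C=\iota(F)$, a graded subspace of $R$. By (b) we have $R=C+\mathfrak mR$, and induction on degree gives $R=BC$. So $\tau$ is surjective.

For injectivity, we first show that no nonzero $c\in C$ vanishes identically on $v+X$. Write $c=c_0+\dots+c_d$ with $c_j\in C$ homogeneous of degree $j$ and $c_d\neq0$. The element
$$\sum_{j=0}^d (1/t)^{d-j}\,c_j|_L\ \in R(\mathcal A_v)$$
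is homogeneous. It is nonzero because its class in $F$ is $\rho(c_d)\neq0$. So it does not vanish identically on $\{t=1\}=v+X$, where it agrees with $c$.

Now let $e_1,\dots,e_N\in C$ be linearly independent over $k$, and suppose that $\sum_ib_ie_i=0$ with $b_i\in B$. We have just seen that the $e_i$ remain independent as functions on $v+X$. So there are $x_1,\dots,x_N\in X$ such that the matrix $\big(e_i(v+x_j)\big)$ is defined and invertible. In particular, $\det\big(e_i(u+x_j)\big)$ is a nonzero rational function of $u\in V$.

Elements of $B$ are invariant under translation by $X$. Translating the relation by $x_j$ therefore gives
$$\sum_i b_i(u)\,e_i(u+x_j)=0\qquad(j=1,\dots,N).$$
This linear system has nonzero determinant, so all $b_i=0$. Thus $\tau$ is injective.

### (c) ⇒ (d)

The module $B\otimes_kF$ is free over $B$.

### (d) ⇒ (a)

Let $Y$ be a flat, and let $W\supseteq X+Y$ be the flat cut out by $\mathcal A_X\cap\mathcal A_Y$. We show that every linear form $w\in V^*$ vanishing on $X+Y$ vanishes on $W$. This gives $X+Y=W$, so $X+Y$ is a flat.

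Put $g=\prod_{f\in\mathcal A_Y}1/f$. Since $w$ is in the span of $\mathcal A_Y$, we have $wg\in R$. Since $w$ is in the span of $\mathcal A_X$, it lies in the fraction field of $B$. A $B$-basis $(e_i)$ of $R$ remains independent over that field. Comparing the expansions of $g$ and $wg$ in this basis, we get
$$g=\sum_ib_ie_i\qquad\text{with } b_i\in B\text{ and } wb_i\in B. \tag{4}$$

As $k$ is infinite, we can choose $y\in Y$ at which no form of $\mathcal A$ outside $\mathcal A_Y$ vanishes. Then $\sigma_yg=g\neq0$, so $\sigma_yb_i\neq0$ for some $i$. Since $w(u+sy)=w(u)$, the definition of $\sigma_y$ gives $\sigma_y(wb_i)=w\,\sigma_y(b_i)$. That is,
$$w=\frac{\sigma_y(wb_i)}{\sigma_y(b_i)}.$$
The numerator and denominator lie in $\sigma_y(B)=k[\,1/f: f\in\mathcal A_X\cap\mathcal A_Y\,]$, so both are invariant under translation by $W$. Hence so is $w$. Being linear, $w$ vanishes on $W$. ∎

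## 4. Complements

Nothing in this section is used in the proof above.

### The statements of [DGT]

In the notation of [DGT], $R/\mathfrak mR$ is $R_{[n]-[X]}(\mathcal A)$ and $F$ is $R_X(\mathcal A_v)$. Their closed point of $\mathbb PM(\mathcal A_X)$ is the line $L/X$ in $V/X$. Points over an extension field, such as the generic point, are covered by applying the theorem over that field, since extending scalars does not affect modularity.

Thus (a)⇔(b) is their Theorem 3.13, (a)⇔(c) contains their Theorem 3.15, and (a)⇒(d) is their Corollary 3.16.

Their Corollary 3.17 says that $X$ is modular if and only if
$$\tau\circ(1\otimes p)\colon B\otimes_k R/\mathfrak mR\to R$$
is an isomorphism. The forward direction follows from (b) and (c), and the converse from (d)⇒(a).

### The section used in [DGT]

One obtains a graded section $\iota$ by choosing any basis of $F$ consisting of monomials and lifting each to the same monomial in $R$. The map $\tau_X$ of [DGT] is the case of the no-broken-circuit basis. Our proof does not depend on this choice. For completeness, we note that the existence of this basis, known from [PS] and [DGT], also follows from (2) and (3). The argument follows the usual one for Orlik–Solomon algebras [OT1, Chapter 3].

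Let $f_0,\dots,f_n$ be nonzero linear forms. A *broken circuit* is a minimal dependent set of indices with its least element removed. Call a monomial *standard* if its set of indices contains no broken circuit.

**Lemma.** *The standard monomials form a basis of $k[1/f_0,\dots,1/f_n]$. Those not involving $f_0$ form a basis of the quotient by $(1/f_0)$.*

*Proof.* Identity (2), applied to a broken circuit, rewrites a nonstandard monomial in terms of monomials with smaller index sum. So the standard monomials span.

Suppose there is a nontrivial homogeneous relation among them, and take one of least degree. This degree is positive. Choose $Y$ maximal under inclusion among the flats $Z(m)$ of its terms. Applying $\sigma_y$ for a general $y\in Y$ leaves a nontrivial relation in which every term has $Z(m)=Y$.

Let $j$ be the least index with $f_j|_Y=0$. Every remaining term involves $f_j$. Otherwise $f_j$ would be a combination of the forms in that term, all of larger index, and a shortest such combination would give a broken circuit. Multiplying by $f_j$ now gives a nontrivial relation of smaller degree among standard monomials, a contradiction.

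Finally, no broken circuit contains $0$. So the ideal $(1/f_0)$ is spanned by the standard monomials that involve $f_0$. ∎

Applied to $\mathcal A_v$ with $f_0=t$, the lemma gives the basis of $F$ used in [DGT].

### Flatness suffices

In (d), "free" may be replaced by "flat". The equational criterion [E, Corollary 6.5] says that if $\sum_ja_jg_j=0$ with $a_j\in B$ and the $g_j$ in a flat $B$-module, then $g_j=\sum_ib_{ji}e_i$ for some module elements $e_i$ and some $b_{ji}\in B$ satisfying $\sum_ja_jb_{ji}=0$ for all $i$.

Write $w=a'/a$ with $a,a'\in B$, and apply the criterion to $a'g-a(wg)=0$. This yields (4) for some $e_i\in R$, and the rest of the proof of (d)⇒(a) is unchanged. So the projection of reciprocal planes $\operatorname{Spec}R(\mathcal A)\to\operatorname{Spec}R(\mathcal A_X)$ is a flat morphism exactly when $X$ is modular.
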